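# Quillen model structures on categories of C-systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapulkin and Lumsdaine constructed a left semi-model structure on the category of C-systems with identity types, unit and Σ-types, and extensional Π-types. Their work leaves undecided whether it is a Quillen model structure.

We prove that it is not. There is a finitely presented C-system over which it is not conservative to adjoin a type equivalent to the unit type. We also prove that the obstruction disappears once every type has a code in a universe. The same cofibrations and weak equivalences then form a Quillen model structure, whatever further rules the type theory has. For this second result we use the description of C-systems as B-systems to identify free extensions by terms with slices.

## 1. Introduction

In [KL18], Kapulkin and Lumsdaine proposed to treat intensional type theories as the objects of a homotopy theory. They represent a type theory by a C-system, or contextual category [Car86], equipped with type formers, and they define weak equivalences, cofibrations and fibrations between such objects. Their main theorem says that these classes form a *left semi-model structure*, both for C-systems with $\mathsf{Id},1,\Sigma$ and for those that also have extensional Π-types.

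In a left semi-model structure, Quillen's axioms about trivial cofibrations are required only for maps with cofibrant domain. The restriction enters [KL18] because the path objects constructed there are given a reflexivity map only in the cofibrant case. To our knowledge, it has remained open whether the restriction can be removed.

We answer this question for theories with Π-types:

| Type formers | Adjoining a homotopic term is a weak equivalence | Adjoining an equivalent type is a weak equivalence | Quillen model structure |
|---|---|---|---|
| $\mathsf{Id},1,\Sigma,\Pi_{\mathrm{ext}}$ | always (§3.1) | not always (§5.5) | **no** (Theorem 5.12) |
| the same, universes, and any further rules | always (§3.1) | always, under univalence (§3.2) | **yes** (Theorem 3.6) |

The case without Π-types is not settled here.

### 1.1. The question in syntactic terms

Up to retracts, the cofibrant C-systems are those presented by constants without judgemental equations. Suppose that we are given a theory that does have such equations, and that we postulate a new type together with an equivalence to an old one. Is every term of an old type still propositionally equal to an old term? A Quillen model structure would force a positive answer.

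Our counterexample uses an endomorphism $g$ of a type $Z$ and a family $L$ over $Z$ that is judgementally invariant under $g$. Two invariant sections of $L$ can be joined by an invariant homotopy and yet lie in different components of the strict fixed points of $\prod_zL(z)$. A second invariant family detects these components. Finally, path induction into a new type produces a new invariant section, and nothing determines the component to which it belongs.

### 1.2. The role of B-systems

Ahrens, Emmenegger, North and Rijke [AENR25] proved that C-systems are equivalent to Voevodsky's B-systems [Voe14]. In Lemma 3.1 we use their observation that a C-system is determined by its types and terms, and that weakening and substitution are themselves *homomorphisms* between its slices. They recover the action of a context morphism as a composite $S_f\circ W_A/B$ of such homomorphisms.

The same formula shows that a slice is a free extension by one closed term. With Π-types, all free extensions by terms are therefore slices, and with universes so are all free extensions by types. This proves the positive theorem. It also implies that any counterexample involves a type that has no code.

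### 1.3. Other model structures

Isaev [Isa18] obtained Quillen model structures for type theories with an interval, path types and suitable coercions. Theorem 3.6 needs no interval. Bocquet [Boc22] extended the left semi-model structure to a general class of theories. Almeida [Alm26] studies a model structure on generalised algebraic theories, which have no type formers. Semi-model structures that are not model structures are known in the theory of operads [BW24].

Several of our tools are standard. The universal property of slices goes back to Lambek's polynomial categories [LS86]. The model of §5.1 is modelled on the groupoid interpretation [HS98]. The formulas for Σ and Π in §5.3 are the usual ones for gluing [Shu15, KHS19].

### 1.4. About the present work

Section 2 recalls B-systems and the definitions of [KL18]. Section 3 computes free extensions as slices and constructs the model structure in the presence of universes. Section 4 presents the counterexample by generators and equations. Section 5 constructs a model of it and proves the negative theorem.

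#### 1.4.1. Foundations

We work in classical set theory with choice. In Section 5 we fix a Grothendieck universe, as is usual for the simplicial model, and call its elements small.

#### 1.4.2. Notation

We use named variables to describe types and terms of a C-system, and write $\equiv$ for their equality. Two terms are *homotopic* if their identity type has a term. We write $\Pi_\Gamma A$ for the closed type obtained by forming Π-types over all variables of a context $\Gamma$.

## 2. Preliminaries: B-systems and weak equivalences

This section collects the definitions and the two published theorems on which the statement of our problem rests.

### 2.1. B-systems

A B-system consists of contexts, types and terms, with operations of weakening, substitution and generic elements [AENR25, §4.1].

**Theorem 2.1** ([AENR25, §5.4]). *The category of C-systems is equivalent to the category of B-systems. The terms of the B-system associated with a C-system are the sections of its canonical projections.*

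In particular, a morphism of C-systems is the same as a map on types and terms that commutes with these three operations.

Let $A$ be a closed type of $\mathcal C$. The *slice* $\mathcal C/A$ consists of the contexts, types and terms lying over $A$. There are a weakening morphism $W_A:\mathcal C\to\mathcal C/A$ and a closed term $\delta_A:W_AA$ of $\mathcal C/A$. For each closed term $a:A$ there is a substitution morphism $S_a:\mathcal C/A\to\mathcal C$.A morphism $F:\mathcal C\to\mathcal D$ restricts to $F/A:\mathcal C/A\to\mathcal D/FA$. The B-system axioms include
$$S_a\circ W_A=\mathrm{id},\qquad S_a(\delta_A)=a,\qquad S_{\delta_A}\circ W_A/A=\mathrm{id},\tag{2.1}$$
and morphisms satisfy
$$F/A\circ W_A=W_{FA}\circ F,\qquad F\circ S_a=S_{Fa}\circ F/A,\qquad (F/A)(\delta_A)=\delta_{FA}.\tag{2.2}$$

### 2.2. Type theories

By a *type theory* $\mathbb T$ we mean a collection of finitary type formers, term formers and equations, each stated over an arbitrary ambient context and stable under substitution. Its *models* are C-systems with this structure, and morphisms preserve the structure strictly. We use two standard properties of the category $\mathbf{Mod}(\mathbb T)$.

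- **(T1)** It is locally finitely presentable. Types, terms and equations can be freely adjoined to a model, and filtered colimits are computed on the sets of types and terms.
- **(T2)** Slices of models are models, and $W_A$, $S_a$ and $F/A$ are morphisms of models. This is a restatement of stability.

Let $\mathbb T_\Pi$ be the theory of intensional identity types, with eliminator $\mathsf J$, together with $1$, Σ and Π, their β- and η-rules, and function extensionality. All theories below contain $\mathbb T_\Pi$. Remark 5.13 discusses the η-rules.

### 2.3. The classes of Kapulkin and Lumsdaine

An *equivalence* $A\simeq A'$ is a map equipped with a left and a right homotopy inverse.

**Definition 2.2.** A morphism $F:\mathcal C\to\mathcal D$ is a **weak equivalence** if, for every context $\Gamma$ of $\mathcal C$:

1. every type over $F\Gamma$ is equivalent to the image of a type over $\Gamma$;
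2. for every type $A$ over $\Gamma$, every term of $FA$ is homotopic to the image of a term of $A$.

Angle brackets denote the model freely generated by the displayed data, where $\Gamma$ is a generic context of any length.

**Definition 2.3.** Let $\mathbf I$ consist of the maps
$$\langle\Gamma\rangle\to\langle\Gamma\vdash A\rangle,\qquad \langle\Gamma\vdash A\rangle\to\langle\Gamma\vdash a:A\rangle,$$
and let $\mathbf J$ consist of the maps
$$j^{\mathrm{tm}}:\langle\Gamma\vdash a:A\rangle\to\langle\Gamma\vdash p:\mathsf{Id}_A(a,a')\rangle,\qquad j^{\mathrm{ty}}:\langle\Gamma\vdash A\rangle\to\langle\Gamma\vdash A\simeq A'\rangle .$$
The **cofibrations** are the retracts of relative $\mathbf I$-cell complexes. The **fibrations** are the $\mathbf J$-injective maps.

**Theorem 2.4** ([KL18]). *These three classes form a left semi-model structure on $\mathbf{Mod}(\mathbb T_\Pi)$. In particular, the maps in $\mathbf J$, whose domains are cofibrant, are both cofibrations and weak equivalences.*

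## 3. Free extensions and slices

In §3.1 we show that adjoining a term homotopic to a given one is always a weak equivalence. In §3.2 we use universes to treat types in the same way.

### 3.1. Extensions by terms

**Lemma 3.1.** *Let $A$ be a closed type of a model $\mathcal C$, let $F:\mathcal C\to\mathcal D$ be a morphism, and let $b:FA$ be a closed term. There is a unique morphism $G:\mathcal C/A\to\mathcal D$ with $G\circ W_A=F$ and $G(\delta_A)=b$.*

*Proof.* Put $G=S_b\circ F/A$. By (2.2) and (2.1), we have $G\circ W_A=S_b\circ W_{FA}\circ F=F$ and $G(\delta_A)=S_b(\delta_{FA})=b$. If $G$ is any morphism with these two properties, then
$$G=G\circ S_{\delta_A}\circ W_A/A=S_{G(\delta_A)}\circ(G\circ W_A)/A=S_b\circ F/A. \qquad\square$$

**Lemma 3.2.** *If the closed type $A$ is contractible, then $W_A:\mathcal C\to\mathcal C/A$ is a weak equivalence.*

*Proof.* Choose a closed term $a_0:A$ and a path $x:A\vdash q(x):\mathsf{Id}(a_0,x)$. The image of a context $\gamma:\Gamma$ under $W_A$ is $(x:A,\gamma:\Gamma)$, where $\Gamma$ does not depend on $x$.

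For a type $B(x,\gamma)$, transport along $q(x)$ is an equivalence $B(a_0,\gamma)\simeq B(x,\gamma)$. For a term $b(x,\gamma):B(\gamma)$, applying $b(-,\gamma)$ to $q(x)$ gives a path from $b(a_0,\gamma)$ to $b(x,\gamma)$. Both $B(a_0,\gamma)$ and $b(a_0,\gamma)$ come from $\mathcal C$. ∎

**Proposition 3.3.** *Every pushout of a map $j^{\mathrm{tm}}$ is a weak equivalence.*

*Proof.* Consider the pushout determined by a term $\Gamma\vdash a:A$ of $\mathcal C$. A morphism out of it consists of a morphism $F:\mathcal C\to\mathcal D$, a term $a':FA$ over $F\Gamma$, and a path from $Fa$ to $a'$. The last two items amount to one closed term of $FN$, where
$$N=\Pi_\Gamma\textstyle\sum_{a':A}\mathsf{Id}(a,a').$$
By Lemma 3.1, the pushout is $W_N$. The type $N$ is contractible by function extensionality, so Lemma 3.2 applies. ∎

### 3.2. Theories with universes

**Definition 3.4.** A type theory **has universes** if it provides:

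1. a level in $\mathbb N$ for each type, preserved by substitution, with each type former acting on levels by a fixed rule;
2. closed types $\mathsf U_n$ and bijections $\mathsf{El}$, stable under substitution, from the terms of $\mathsf U_n$ over $\Gamma$ to the types of level $n$ over $\Gamma$.

For such theories, Definitions 2.2 and 2.3 are read with levels. There is one generator for each assignment of levels, and the equivalent types they mention have equal levels. Homotopy type theory with a hierarchy of such universes is an example, and so is any extension of it by further formers and judgemental equations.

**Lemma 3.5.** *Suppose that $\mathbb T$ has universes, and let $F:\mathcal C\to\mathcal D$ be a morphism.*

1. *$F$ is a weak equivalence if and only if, for every closed type $A$ of $\mathcal C$, every closed term of $FA$ is homotopic to the image of a closed term of $A$.*
2. *$F$ is $\mathbf I$-injective if and only if the same holds with "equal" in place of "homotopic".*

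*Proof.* The conditions are clearly necessary. Conversely, a term $b:FA$ over $F\Gamma$ gives a closed term $\lambda b$ of $F(\Pi_\Gamma A)$. Suppose that $\lambda b$ is homotopic, or equal, to $Fk$. Applying both to the variables $\gamma$ shows that $b$ is homotopic, or equal, to $F(k\,\gamma)$.

A type of level $n$ corresponds to a term of $\mathsf U_n$, so it too lifts up to a path between codes, or strictly. A path between codes induces an equivalence. ∎

**Theorem 3.6.** *Suppose that $\mathbb T$ has universes. Then the cofibrations and weak equivalences of §2.3 are those of a cofibrantly generated Quillen model structure on $\mathbf{Mod}(\mathbb T)$, in which every object is fibrant. If the universes are univalent, its fibrations are those of §2.3.*

*Proof.* Let $\mathbf J_0$ consist of the maps $j^{\mathrm{tm}}$ with empty $\Gamma$. We apply the recognition theorem [Hov99, Theorem 2.1.19] to $\mathbf I$ and $\mathbf J_0$. Its smallness hypotheses hold by (T1). The remaining hypotheses are the four statements below, which we check using Lemma 3.5.

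*Weak equivalences satisfy two-out-of-three.* Let $F:\mathcal C\to\mathcal D$ and $G:\mathcal D\to\mathcal E$. Closure under composition is immediate.

Suppose that $G$ and $GF$ are weak equivalences, and let $b:FA$ be closed. There are a term $a:A$ and a path from $GFa$ to $Gb$. This path is a term of $G(\mathsf{Id}(Fa,b))$, so lifting it along $G$ gives a path from $Fa$ to $b$.

Suppose that $F$ and $GF$ are weak equivalences. Let $B$ be a closed type of $\mathcal D$ and let $b:GB$ be closed. Choose an equivalence $e:FA\simeq B$, and choose $a:A$ with $GFa$ homotopic to $(Ge)^{-1}(b)$. Then $G(e(Fa))$ is homotopic to $b$.

*Weak equivalences are closed under retracts.* Send the given term along the section, lift it, and send the lift and its path back along the retractions.

*Relative $\mathbf J_0$-cell complexes are cofibrations and weak equivalences.* Each map in $\mathbf J_0$ adjoins two terms, so it is a cofibration. Its pushouts are weak equivalences by Proposition 3.3. Transfinite composites are handled by induction, since at a limit stage every closed term comes from an earlier stage.

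*A map is $\mathbf I$-injective if and only if it is a $\mathbf J_0$-injective weak equivalence.* The forward implication is immediate. Conversely, let $b:FA$ be closed, and choose a path from some $Fa$ to $b$. Lifting this path strictly gives a term $a'$ with $Fa'\equiv b$. Now apply Lemma 3.5(2).

This gives the model structure. Every object is fibrant because each map in $\mathbf J_0$ has a retraction.

Finally, assume univalence. As in Proposition 3.3, a pushout of $j^{\mathrm{ty}}$ is weakening by the closed type
$$\Pi_\Gamma\textstyle\sum_{Y:\mathsf U_n}(A\simeq\mathsf{El}\,Y),$$
which is contractible. Hence all maps in $\mathbf J$ are trivial cofibrations. Since $\mathbf J_0\subseteq\mathbf J$, the two sets have the same injective maps. ∎

## 4. A finitely presented C-system

We now work with $\mathbb T_\Pi$. By Proposition 3.3, the only maps in $\mathbf J$ whose pushouts can fail to be weak equivalences are the maps $j^{\mathrm{ty}}$. In this section we define such a pushout and a term in it.

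**Definition 4.1.** Let $\mathcal C_0$ be the model of $\mathbb T_\Pi$ with the following presentation. It has a closed type $Z$ and, in the context $z:Z$,
$$g(z):Z,\qquad L(z)\ \mathsf{type},\qquad l_0(z),\,l_1(z):L(z),\qquad h(z):\mathsf{Id}(l_0(z),l_1(z)),$$
subject to
$$L(gz)\equiv L(z),\qquad l_0(gz)\equiv l_0(z),\qquad l_1(gz)\equiv l_1(z),\qquad h(gz)\equiv h(z).\tag{4.1}$$
Put $M=\prod_{z:Z}L(z)$. For $s:M$, put $\rho(s)=\lambda z.\,s(gz)$, which has type $M$ by (4.1).

The model also has a closed type $K$ and
$$s:M\vdash E(s)\ \mathsf{type},\qquad s:M\vdash u(s):E(s),\qquad s:M,\ e:E(s)\vdash v(s,e):K,$$
subject to
$$E(\rho s)\equiv E(s).\tag{4.2}$$

By (4.2) we can form the closed type
$$H=\textstyle\sum_{s:M}\mathsf{Id}_K\big(v(\rho s,u(s)),\,v(s,u(s))\big).$$

Consider any model under $\mathcal C_0$, and any context in it. Call a term $z:Z\vdash t(z):L(z)$ **invariant** if $t(gz)\equiv t(z)$. In that case $\rho(\lambda t)\equiv\lambda t$, and we obtain a term
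$$w(t)=(\lambda t,\mathsf{refl}):H.$$
This construction commutes with substitutions and morphisms. In particular, $\mathcal C_0$ has closed terms $w(l_0)$ and $w(l_1)$.

**Definition 4.2.** Let $i:\mathcal C_0\to\mathcal D$ freely adjoin a closed type $X$ and an equivalence $1\simeq X$. Write $x_0:X$ for the image of the element of $1$.

Thus $i$ is a pushout of $j^{\mathrm{ty}}$.

**Problem 4.3.** To construct an invariant term $t$ in $\mathcal D$ that involves $X$.

**Construction 4.4** (for Problem 4.3). In the context $z:Z$, eliminate the path $h(z)$ into the constant motive $X\times L(z)$, with base case $x\mapsto(x_0,x)$. Then take the second component:
$$t(z)=\mathsf{pr}_2\ \mathsf J\big(X\times L(z),\ x.(x_0,x);\ l_0(z),\,l_1(z),\,h(z)\big).$$
By (4.1), each argument of $\mathsf J$ is unchanged when $gz$ is substituted for $z$. Since $\mathsf J$ and $\mathsf{pr}_2$ are stable under substitution, $t(gz)\equiv t(z)$. ∎

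We shall prove that $w(t)$ is not homotopic to any term of $\mathcal C_0$.

## 5. Failure of the model structure

We construct a model $\mathcal G$ of $\mathcal C_0$ in which $w(l_0)$ and $w(l_1)$ are not homotopic, and in which $t$ can be interpreted as either $l_0$ or $l_1$. We obtain it by gluing a model built from posets (§5.1) to the simplicial model (§5.2). The gluing is carried out in §5.3, and $\mathcal C_0$ is interpreted in §5.4.

Each model is described as a category with families. Its telescopes over the empty context and their terms form a B-system. By Theorem 2.1 they form a C-system, which inherits the type formers.

### 5.1. Families of posets

**Definition 5.1.** A poset $Q$ is **conical** if it has an element $q_0$ such that the join $q_0\vee q$ exists for every $q\in Q$.

Products of conical posets are conical. So is the poset of monotone maps from any poset to a conical one, as witnessed by the constant map at $q_0$.

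**Problem 5.2.** To construct a model $\mathcal O$ of $1,\Sigma,\Pi$ whose identity types are singletons and have two eliminators $\mathsf J^0,\mathsf J^1$.

**Construction 5.3** (for Problem 5.2). Contexts are small posets, and substitutions are monotone maps. A type $T$ over $P$ is a family of small conical posets $T_p$ with order isomorphisms
$$\tau_{pq}:T_p\to T_q\quad\text{for all }p,q\in P,\qquad \tau_{pp}=\mathrm{id},\qquad\tau_{qr}\tau_{pq}=\tau_{pr}.$$
We call these isomorphisms *transitions*. The extended context $P.T$ consists of the pairs $(p,t)$ with $t\in T_p$, ordered by
$$(p,t)\le(q,t')\iff p\le q\ \text{ and }\ \tau_{pq}(t)\le t'.$$
Terms are monotone sections of $P.T\to P$. Substitution acts by precomposition.

The unit type is the family of singletons. Let $S$ be a type over $P.T$, and write $S|_p$ for its restriction to the fibre $T_p$.

- The poset $(\Sigma TS)_p$ is $T_p.(S|_p)$. Its transitions act on both components.
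- The poset $(\Pi TS)_p$ consists of the monotone sections of $S|_p$, ordered pointwise. Its transitions act by conjugation.

These definitions commute strictly with substitution. To verify their properties when $P$ is nonempty, choose a point $(p_0,t_0)$ of $P.T$. The transitions identify $T$ and $S$ with the constant families at $T_{p_0}$ and $S_{(p_0,t_0)}$. Under this identification, extension and Σ become products, and Π becomes an exponential of posets. The fibres are therefore conical, and the β- and η-rules hold.

Let every identity type be the unit type. Given a motive $N$ over $P.T.T.1$ and a base case $d$, define
$$\mathsf J^0(d)(p,x,y)=\tau_{(p,x,x),(p,x,y)}\,d(p,x),\qquad \mathsf J^1(d)(p,x,y)=\tau_{(p,y,y),(p,x,y)}\,d(p,y),$$
where $\tau$ denotes the transitions of $N$. Both sections are monotone, because $d$ is monotone and the transitions are compatible order isomorphisms. Both equal $d$ when $x=y$, and both are stable under substitution. ∎

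### 5.2. The simplicial model

We use the simplicial model $\mathcal S$ of $\mathbb T_\Pi$ [KL21], in its presentation by presheaf families [HS97, Str14]. Contexts are simplicial sets. A type $A$ over $Y$ is a presheaf of small sets on the category of simplices of $Y$ such that $Y.A\to Y$ is a Kan fibration. Terms are sections, and substitution is precomposition. Identity types are fibrewise path objects, with $\mathsf{refl}$ given by constant paths.

**Lemma 5.4.** *For the types $A$ of $\mathcal S$ whose projection is a trivial fibration, one can choose a centre of $A$ and a path between any two terms of $A$, stably under substitution.*

*Proof.* Let $\mathcal U_c$ be the simplicial set whose $n$-simplices are the types of this kind over $\Delta^n$. Every such type is the pullback of a universal one along a unique map to $\mathcal U_c$.

The universal type is a trivial fibration, because a lifting problem against $\partial\Delta^n\to\Delta^n$ lies over a single simplex. Its identity type is a Kan fibration with contractible fibres, so it is a trivial fibration too. Choose a section of each, and pull these sections back. ∎

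Give each poset the topology whose open sets are the upper sets. Monotone maps are then continuous, and binary products are preserved. Let $RP$ be the singular complex of $P$.

Comparable monotone maps $f\le f'$ are homotopic: use $f'$ on $[0,1)$ and $f$ at $1$. For a conical poset $Q$ we have $\mathrm{id}\le(q_0\vee-)\ge q_0$. Hence $RQ$ is a contractible Kan complex.

**Problem 5.5.** To extend $R$ to the types and terms of $\mathcal O$, strictly compatibly with substitution, so that $RP.RT\cong R(P.T)$ and $RP.RT\to RP$ is a trivial fibration.

**Construction 5.6** (for Problem 5.5). Let $\sigma:|\Delta^n|\to P$ be a singular simplex. Define $RT(\sigma)$ to be the set of functions $\xi\mapsto t(\xi)\in T_{\sigma(\xi)}$ such that $\xi\mapsto(\sigma(\xi),t(\xi))$ is continuous into $P.T$. Simplicial operators act by precomposition. For a term $t$, put $Rt(\sigma)=t\circ\sigma$.

The continuity condition says that $\xi\mapsto\tau_{\sigma(\xi),\sigma(\xi_0)}t(\xi)$ is continuous, for one or equivalently every point $\xi_0$. It therefore depends only on the restriction of $T$ along $\sigma$, which proves compatibility with substitution.

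The isomorphism $RP.RT\cong R(P.T)$ holds by definition. If $p_0\in P$, then $R(P.T)\cong RP\times RT_{p_0}$ over $RP$, so the projection is a trivial fibration. ∎

Pointwise pairing gives an isomorphism $R(\Sigma TS)\cong\sum_{t:RT}RS(t)$. Pointwise evaluation gives a term $\mathsf{ev}(k,t):RS(t)$ for $k:R(\Pi TS)$ and $t:RT$. Both are stable under substitution.

### 5.3. The glued model

**Problem 5.7.** To construct a model $\mathcal G$ of $\mathbb T_\Pi$ over $\mathcal O$ in which the motive determines which of $\mathsf J^0,\mathsf J^1$ is used.

**Construction 5.8** (for Problem 5.7). A context is a triple $(P,Y,\alpha)$, where $P$ is a small poset and $\alpha:Y\to RP$ is a simplicial map. A substitution is a monotone map and a simplicial map that commute with the maps $\alpha$. The empty context consists of terminal objects.

For a type $T$ and a term $t$ of $\mathcal O$ over $P$, write $\bar T$ and $\bar t$ for the pullbacks of $RT$ and $Rt$ along $\alpha$.

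*Types and terms.* A type is a triple $(T,A,\varepsilon)$, where $T$ is a type of $\mathcal O$ over $P$, $A$ is a type of $\mathcal S$ over $Y.\bar T$, and $\varepsilon\in\{0,1\}$ is its **tag**. Its *total type* is
$$\hat A=\textstyle\sum_{t:\bar T}A(t).$$
A term is a pair $(t,a)$, where $t$ is a term of $T$ and $a$ is a term of $A(\bar t)$. The extended context is $(P.T,\ Y.\hat A,\ \alpha')$, where $\alpha'(y,t,a)=(\alpha y,t)$.

Substitution acts on the first two components and preserves tags. It is strictly functorial by Construction 5.6. A substitution into the extended context amounts to a substitution into $(P,Y,\alpha)$ and a term, because its $\bar T$-component is determined by its $T$-component.

*Type formers.* Let $(S,B,\varepsilon')$ be a type over the extended context, and put $\varepsilon''=\max(\varepsilon,\varepsilon')$. Define
$$\begin{aligned}
1&=(1,\ 1,\ 0),\\
\Sigma&=\big(\Sigma TS,\ \ (t,s)\mapsto\textstyle\sum_{a:A(t)}B(t,a,s),\ \ \varepsilon''\big),\\
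\Pi&=\big(\Pi TS,\ \ k\mapsto\textstyle\prod_{(t,a):\hat A}B(t,a,\mathsf{ev}(k,t)),\ \ \varepsilon''\big),\\
\mathsf{Id}\big((t,a),(t',a')\big)&=\big(1,\ \ \mathsf{Id}_{\hat A}((\bar t,a),(\bar t',a')),\ \ \varepsilon\big).
\end{aligned}$$
Pairing, projections, abstraction, application and reflexivity are defined componentwise. For abstraction, note that $\mathsf{ev}(\overline{\lambda s},t)=\bar s(t)$. The β- and η-rules and stability follow from those in $\mathcal O$ and $\mathcal S$. From now on we suppress the singleton factors $\bar 1$.

*Path induction.* Let $(N,C,\zeta)$ be a motive for the identity type of $(T,A,\varepsilon)$, and let $(d,d')$ be a base case. The first component of the eliminator is $j=\mathsf J^{\zeta}(d)$.

For the second component, apply the eliminator of $\mathcal S$ for $\hat A$ to the motive
$$(t,a),\ (t',a'),\ p\ \longmapsto\ C\big((t,a),(t',a'),p,\ \bar\jmath(t,t')\big).$$
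Since $\bar\jmath(t,t)=\bar d(t)$, the term $d'$ is a base case for this motive. The computation rule holds in each component. Stability holds in each component as well, because substitution preserves the tag $\zeta$.

*Function extensionality.* It suffices to show, stably under substitution, that Π preserves propositions. Indeed, Π then preserves contractibility, from which function extensionality is derivable [Uni13, §4.9].

Suppose that we are given a path between two generic terms of $(S,B,\varepsilon')$. Its second component says that $\sum_{s:\bar S(t)}B(t,a,s)$ is a proposition in $\mathcal S$. As $\bar S(t)$ is contractible, each $B(t,a,s)$ is a proposition.

The total type of the Π-type is then a sum of propositions over the contractible type $\overline{\Pi TS}$, so it is a proposition. This supplies the second component of a path between any two functions, and the first component is unique. The argument is a construction in $\mathcal S$ from the given path and the contractions of Lemma 5.4. It is therefore stable under substitution. ∎

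Call a type $(T,A,\varepsilon)$ **pure** if $Y.\bar T.A\to Y.\bar T$ is an isomorphism. Terms of a pure type correspond bijectively to their first components, and a Π-type with pure codomain is pure. The total type of a pure type is a trivial fibration. Lemma 5.4 therefore gives a path between any two terms of a pure type, stably under substitution.

### 5.4. Interpretation of the generators

**Problem 5.9.** To construct a morphism $\mathcal C_0\to\mathcal G$.

**Construction 5.10** (for Problem 5.9). We proceed in three steps.

*Step 1: the family $L$.* Interpret $Z$ as the pure type $(\mathbb Z,1,0)$, where $\mathbb Z$ has its usual order, and interpret $g$ as the successor map.

Let $Q$ be the poset obtained by placing two incomparable elements $\bot_0,\bot_1$ below all of $\mathbb Z$. It is conical, as witnessed by $0$. Extend translation by integers to $Q$ by putting $\bot_\varepsilon+n=\bot_\varepsilon$. Define a type of $\mathcal O$ over $\mathbb Z$ by
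$$T_n=Q,\qquad\tau_{mn}(q)=q+(n-m),$$
and interpret $L$ as $(T,1,0)$. Both the fibres and the transitions are unchanged by the successor map, so $L(gz)\equiv L(z)$.

Interpret $l_\varepsilon$ as the constant section at $\bot_\varepsilon$, which is invariant. Interpret $h$ as the chosen path between these two terms of a pure type. It is invariant because the choice is stable. Thus (4.1) holds.

*Step 2: the fixed points of $\rho$.* The type $M$ is pure. Its poset is
$$M_0=\{\,s:\mathbb Z\to Q\mid s(n)+1\le s(n+1)\text{ for all }n\,\},$$
ordered pointwise. The term $\rho$ acts as the order automorphism $\rho(s)(n)=s(n+1)$. The simplicial set of the context $s:M$ is identified by $\alpha$ with $RM_0$, and the substitution $\rho$ acts on it by $R\rho$.

Suppose that $\rho^m(s)=s$ with $m>0$. Then $s(n)+m\le s(n+m)=s(n)$ for all $n$, so $s$ takes no integer value. Hence $s$ is one of the two constant sections $s_0=\lambda l_0$ and $s_1=\lambda l_1$.

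These two points are incomparable, so they form a discrete subspace of $M_0$. Since $|\Delta^n|$ is connected, we conclude:

> (∗) The group generated by $\rho$ acts freely on the simplices of $RM_0$, except on the constant simplices at $s_0$ and $s_1$, which it fixes.

*Step 3: the family $E$.* Let $\tilde B$ be the simplicial set whose $n$-simplices are the functions $\{0,\dots,n\}\to\mathbb Z$. Let $B$ be its quotient by the constant functions. Then $B$ is a simplicial abelian group, namely the nerve of $\mathbb Z$, and $\tilde B\to B$ is a covering. Interpret $K$ as $(1,B,0)$.

Define $\tilde\theta:RM_0\to\tilde B$ by letting $\tilde\theta(\sigma)(k)$ be $1$ if the $k$-th vertex of $\sigma$ is $s_1$, and $0$ otherwise. Let $\theta:RM_0\to B$ be the induced map. We have $\theta\circ R\rho=\theta$, and $\theta$ vanishes on constant simplices.

For an $n$-simplex $\sigma$ with orbit $O(\sigma)$ under $\rho$, put
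$$E_0(\sigma)=\{\,e:O(\sigma)\to B_n\mid e(\rho\sigma')=e(\sigma')+\theta(\sigma')\text{ for all }\sigma'\in O(\sigma)\,\}.$$
By (∗), evaluation at $\sigma$ is a bijection $E_0(\sigma)\to B_n$.

For a simplicial operator $\phi$, define $e\phi\in E_0(\sigma\phi)$ by $(e\phi)(\sigma\phi)=e(\sigma)\phi$. For every $m\in\mathbb Z$ we then have
$$(e\phi)(\rho^m\sigma\phi)=e(\sigma)\phi+m\,\theta(\sigma)\phi=e(\rho^m\sigma)\phi .$$
So the action of $\phi$, like the set $E_0(\sigma)$, depends only on the orbit of $\sigma$. The presheaf $E_0$ is therefore *equal* to its pullback along $R\rho$.

Evaluation identifies the projection of $E_0$ with $RM_0\times B\to RM_0$, which is a Kan fibration. We can thus interpret $E$ as $(1,E_0,0)$, and (4.2) holds.

Finally, put $v(\sigma,e)=e(\sigma)$, and let $u(\sigma)$ be the element of $E_0(\sigma)$ that vanishes at $\sigma$. Then
$$v(\sigma,u(\sigma))=0,\qquad v(\rho\sigma,u(\sigma))=\theta(\sigma).\tag{5.1}$$
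∎

**Lemma 5.11.** *The terms $w(l_0)$ and $w(l_1)$ are not homotopic in $\mathcal G$.*

*Proof.* By (5.1), the total type $\hat H$ of $H$ is isomorphic to the simplicial set of pairs $(\sigma,p)$, where $\sigma\in RM_0$ and $p$ is a path in $B$ from $\theta(\sigma)$ to $0$. The term $w(l_\varepsilon)$ determines the vertex $(s_\varepsilon,\text{constant path})$. A homotopy between the two terms would give an edge of $\hat H$ between these vertices.

The paths $p$ form a homotopy $\hat H\times\Delta^1\to B$. Lift it to the covering $\tilde B$, starting from $(\sigma,p)\mapsto\tilde\theta(\sigma)$. The end of the lift is a simplicial map from $\hat H$ to the fibre of $\tilde B$ over $0$, which is the discrete set $\mathbb Z$.

This map sends $(s_\varepsilon,\text{constant path})$ to $\tilde\theta(s_\varepsilon)=\varepsilon$. Hence the two vertices lie in different components. ∎

### 5.5. The main theorem

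**Theorem 5.12.** *The morphism $i:\mathcal C_0\to\mathcal D$, which freely adjoins a type equivalent to $1$, is not a weak equivalence.*

*Consequently, the left semi-model structure of Theorem 2.4 is not a Quillen model structure. No Quillen model structure on $\mathbf{Mod}(\mathbb T_\Pi)$ has its weak equivalences together with either its cofibrations or its fibrations.*

*Proof.* For $\varepsilon\in\{0,1\}$, consider the closed type $1_\varepsilon=(1,1,\varepsilon)$ of $\mathcal G$. It has exactly one term in each context, so it is equivalent to $1$, with reflexivity paths as the homotopies. The morphism of Construction 5.10 therefore extends to a morphism
$$r_\varepsilon:\mathcal D\to\mathcal G,\qquad r_\varepsilon(X)=1_\varepsilon .$$

We compute the image under $r_\varepsilon$ of the term $t$ of Construction 4.4. The motive $1_\varepsilon\times L(z)$ has tag $\varepsilon$, so the first component of the elimination is computed by $\mathsf J^\varepsilon$. The motive depends only on $z$, so its transitions between points with the same value of $z$ are identities.

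Hence $\mathsf J^0$ returns the base case at the left endpoint $\bot_0$, and $\mathsf J^1$ returns the base case at the right endpoint $\bot_1$. Since $L$ is pure, it follows that
$$r_\varepsilon(t)\equiv l_\varepsilon,\qquad\text{and so}\qquad r_\varepsilon(w(t))\equiv w(l_\varepsilon).$$

Suppose that $i$ were a weak equivalence. Then $w(t)$ would be homotopic to $i(a)$ for some closed term $a:H$ of $\mathcal C_0$. The morphisms $r_0$ and $r_1$ agree on $i(a)$. So $w(l_0)$ and $w(l_1)$ would be homotopic to the same term of $\mathcal G$, contrary to Lemma 5.11.

For the second claim, recall that $i$ is a pushout of $j^{\mathrm{ty}}$. In a Quillen model structure with the given weak equivalences and cofibrations, $j^{\mathrm{ty}}$ would be a trivial cofibration by Theorem 2.4. In one with the given fibrations, it would be a trivial cofibration by its lifting property. In either case $i$ would be a weak equivalence. ∎

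**Remark 5.13.** The failure of $i$ to be a weak equivalence does not depend on the η-rules. The model $\mathcal G$ satisfies all of them, and Section 4 uses none. The proof therefore applies equally when $1$ and Σ are given by their dependent eliminators.

Theorem 3.6 cannot be applied to $\mathcal C_0$ by first adding universes, as the last result shows.

**Corollary 5.14.** *The terms $w(l_0)$ and $w(l_1)$ are not homotopic in $\mathcal C_0$. They become homotopic under every $\mathbb T_\Pi$-morphism from $\mathcal C_0$ to a model with universes.*

*Proof.* The first claim follows from Lemma 5.11.

In a model with universes, $L(z)$ has a code $\ell(z):\mathsf U_n$, and $\ell(gz)\equiv\ell(z)$ because $\mathsf{El}$ is a stable bijection. Put
$$\Phi=\textstyle\prod_{Y:\mathsf U_n}\prod_{x,y:\mathsf{El}\,Y}\big(\mathsf{Id}(x,y)\to\mathsf{El}\,Y\big).$$
In the context $k:\Phi$, the term $t_k(z)=k\ \ell(z)\ l_0(z)\ l_1(z)\ h(z)$ is invariant. Hence $k\mapsto w(t_k)$ is a function $\Phi\to H$.

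The two elements of $\Phi$ that return $x$ and $y$ are homotopic by function extensionality. This function sends them to $w(l_0)$ and $w(l_1)$. ∎

## 6. Conclusion

For C-systems with extensional Π-types, the cofibrancy restriction in the theorem of Kapulkin and Lumsdaine is necessary. It is not needed for extensions by terms, since these are slices. When universes turn extensions by types into slices too, it can be dropped altogether.

We leave three questions open.

- Is the left semi-model structure for $\mathsf{Id},1,\Sigma$ alone a Quillen model structure? Our counterexample uses Π-types essentially, to turn an invariant section into a strict fixed point.
- Is there a counterexample presented by equations between terms only? The presentation of $\mathcal C_0$ contains two equations between types.
- Does $\mathbf{Mod}(\mathbb T_\Pi)$ carry a Quillen model structure with the same weak equivalences and different cofibrations?
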